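\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GG}{\mathbb G}
\newcommand{\BB}{\mathbb B}
\newcommand{\VV}{\mathbb V}
\newcommand{\G}{\mathcal G}
\newcommand{\Au}{\mathcal A}
\newcommand{\cell}{\mathcal C}
\newcommand{\oo}{\mathcal O}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vp}{\varphi}
\newcommand{\lrto}{\longrightarrow}
\newcommand{\tx}{\tilde x}
\newcommand{\tw}{\tilde w}
\newcommand{\hh}{\tilde h}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CE}{CExt}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Lie}{Lie}
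\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Local Deligne-Riemann-Roch isomorphism over $\Z$ for vector bundles and principal bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Osipov obtained a local analog of the Deligne-Riemann-Roch isomorphism for line bundles over $\Q$. We prove it over $\Z$ and for vector bundles of any rank, show that the isomorphism is unique up to a sign character, and find the least power of the determinant central extension for which such a formula exists. More generally, for every split reductive group $G$ and every connected base ring we classify the central extensions of the loop group of $G$ by $\GG_m$ that are equivariant under the automorphisms of the formal punctured disc. Modulo central extensions of $\pi_1(G)$, they correspond bijectively to certain quadratic functions on the cocharacter lattice with values in the endomorphism ring of the formal multiplicative group. There are no restrictions on the characteristic or on $\pi_1(G)$.
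\end{abstract}

\section{Introduction}

In this paper we remove two restrictions from the local Deligne-Riemann-Roch theorem of Osipov~\cite{O2}: the base $\Q$ is replaced by $\Z$, and line bundles are replaced by vector bundles of any rank. We deduce this from a classification of central extensions that is valid for all split reductive groups.

\subsection{Deligne-Riemann-Roch theorem for vector bundles}

Let $\pi : X \to S$ be a smooth proper family of connected curves, $\omega = \Omega^1_{X/S}$, and let $V$ be a vector bundle of rank $n$ on $X$. The isomorphism of Deligne~\cite[Th\'eor\`eme~9.9]{De} reads
\begin{equation} \label{global}
(\det R\pi_* V)^{12} \simeq \langle \det V, \det V \rangle^{6} \otimes \langle \det V, \omega \rangle^{-6} \otimes \langle \omega, \omega \rangle^{n} \otimes IC_2(V)^{-12} .
\end{equation}
Here $\langle \cdot , \cdot \rangle$ is the Deligne pairing. The line bundle $IC_2(V)$ represents $\pi_* c_2(V)$, and for a sum of line bundles $L_i$ it equals $\bigotimes_{i<j} \langle L_i, L_j \rangle$.

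\subsection{Local analog for line bundles over $\Q$}

For a commutative ring $A$ let $\Au(A)$ be the group of continuous automorphisms of the $A$-algebra $A((t))$. For a split reductive group $G$ over $\Z$ we put $LG(A) = G(A((t)))$ and
$$
\G_G = LG \rtimes \Au , \qquad \G_n = \G_{\GL_n} .
$$
The action of $\G_n(A)$ on $A((t))^n$ gives the determinant central extension $D_n$ of $\G_n$ by $\GG_m$. Two $1$-cocycles $\lambda_1, \lambda_2$ on $\G_G$ with values in $L\GG_m$ give, by means of the Contou-Carr\`ere symbol $\CC$, the $2$-cocycle
\begin{equation} \label{cup}
\langle \lambda_1, \lambda_2 \rangle (g_1, g_2) = \CC \bigl(\lambda_1(g_1), \, g_1 (\lambda_2(g_2)) \bigr) .
\end{equation}
On $\G_n$ we have the $1$-cocycles $\Lambda(h, \vp) = \det h$ and $\Omega(h, \vp) = d\vp(t)/dt$. The main theorem of~\cite{O2} is the equality
\begin{equation} \label{osipov}
D_1^{12} = \langle \Lambda, \Lambda \rangle^6 \cdot \langle \Lambda, \Omega \rangle^{-6} \cdot \langle \Omega, \Omega \rangle
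\end{equation}
in $H^2(\G_{1,\Q}, \GG_{m,\Q})$. Its proof integrates homomorphisms of Lie algebras, and so it needs characteristic zero.

\subsection{Local analog over $\Z$ in any rank}

We show that there is a unique central extension $C_2$ of $\G_n$ over $\Z$ that satisfies the Whitney formula on the diagonal torus, see Proposition~\ref{chern}. It is the analog of $IC_2$. In Theorem~\ref{main} we obtain an isomorphism of central extensions of $\G_n$ over $\Z$, and hence over any ring:
$$
D_n^{12} \simeq \langle \Lambda, \Lambda \rangle^6 \cdot \langle \Lambda, \Omega \rangle^{-6} \cdot \langle \Omega, \Omega \rangle^n \cdot C_2^{-12} .
$$
For $n=1$ this says that~\eqref{osipov} holds in $H^2(\G_1, \GG_m)$. We prove also that the group of all central extensions of $\G_n$ over $\Z$ is $\Z^3$ for $n=1$ and $\Z^4$ for $n \ge 2$. The least power of $D_n$ that can be expressed through the extensions on the right is $12/\gcd(n,6)$.

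\subsection{Central extensions for any reductive group}

Let $R$ be a ring with nonempty connected spectrum, and let $\CE_R$ denote the group of isomorphism classes of central extensions by $\GG_m$ over $R$. We have
$$
\CE_R(\G_G) = \CE_R(\Au) \times \CE^{\Au}_R(LG) ,
$$
where the last factor consists of the $\Au$-equivariant central extensions. The first factor does not depend on $G$. We need it, and compute it, only for $R = \Z$. The second factor is computed for all $G$ and $R$, as follows.

Let $\BB(R) \supset \Z$ be the endomorphism ring of the formal multiplicative group over $R$. It is $\Z$ for $R=\Z$, it is $R$ for a $\Q$-algebra, and it is $\Z_p$ for a field of characteristic $p$. Let $Y$ be the cocharacter lattice of a split maximal torus $T \subset G$.

\begin{defin} \label{def-Q}
The group $Q(G,R)$ consists of the functions $q : Y \to \BB(R)$ such that
\begin{enumerate}
\item $\kappa(y,z) = q(y+z) - q(y) - q(z)$ is a bilinear form with values in $\Z$;
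\item $q(\alpha^\vee) \in \Z$ and $\kappa(y, \alpha^\vee) = \alpha(y)\, q(\alpha^\vee)$ for all roots $\alpha$ and all $y \in Y$.
\end{enumerate}
\end{defin}

For $R = \Z$ these are the Weyl-invariant integer-valued polynomials of degree at most two that vanish at zero. In Theorem~\ref{classif} we obtain an exact sequence
$$
1 \lrto \CE_R(\underline{\pi_1(G)}) \lrto \CE^{\Au}_R(LG) \lrto Q(G,R) \lrto 0 .
$$
The determinant central extension of a representation with weights $\chi_i$ goes to the function $\sum_i \binom{\chi_i(y)}{2}$. This is the Riemann-Roch formula for principal $G$-bundles.

\subsection{Related work}

The restriction of~\eqref{osipov} to $\Au_\Q$ was proved in~\cite{O1}. Later Osipov studied an analytic version~\cite{O3} and related the cocycles~\eqref{cup} with Deligne pairings on moduli stacks~\cite{O4}. Statements for Lie algebras in characteristic zero go back to~\cite{ADKP, BS}; see~\cite{GW} for higher dimensions. Kapranov and Vasserot~\cite{KV} compared the determinant central extension of $L\GL_n$, without the group $\Au$, with the Chern character.

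Brylinski and Deligne~\cite[12.13(iii)]{BD} expected that the ``natural'' central extensions of a loop group are governed by Weyl-invariant bilinear forms. Zhao~\cite{Zh} confirmed this for factorization central extensions with tame commutator on a smooth curve over a field. This is the closest result to Theorem~\ref{classif} that we know. In our setting naturality means only invariance under $\Au$. The form of the commutator is then a conclusion, and the answer is different, since it involves $\BB(R)$. A global counterpart over algebraically closed fields is the computation of the Picard group of the universal moduli stack of $G$-bundles by Fringuelli and Viviani~\cite{FV}.

Instead of the exponential map we use sections over subgroups that are contracted by an action of $\GG_m$. We combine them with several known tools: Steinberg's calculations with lifted root subgroups~\cite{St}, Weil's method of extending a birational homomorphism, the covering $G_{\rm sc} \rtimes T \to G$ (cf.~\cite{BD}), and Faltings' line bundle on the affine Grassmannian over $\Z$~\cite{Fa}.

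\subsection{Organization of the paper}

Section~\ref{sec-groups} contains the facts on $\Au$ and $LG$ that we need.

In Section~\ref{sec-ext} we attach a function $q_E$ to an equivariant central extension $E$ and compute it in examples.

In Section~\ref{sec-tori} we treat tori.

In Section~\ref{sec-uniq} we find the extensions with $q_E=0$ for any $G$.

In Section~\ref{sec-exist} we construct an extension with a given $q_E$.

In Section~\ref{sec-RR} we prove the local Deligne-Riemann-Roch isomorphism over $\Z$.

\section{Loop groups and automorphisms of the punctured disc} \label{sec-groups}

All rings are commutative. Functors are defined on algebras over a base ring $R$, and $A$ denotes such an algebra. A function is a morphism to the affine line, and a character is a homomorphism to $\GG_m$. Quotients are taken in the fppf topology.

\subsection{Invertible functions and automorphisms}

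For the following facts see~\cite[\S~2, \S~7.1]{O2}. We have $L\GG_m = \underline{\Z} \times \GG_m \times \VV_+ \times \VV_-$. Here $\underline{\Z}$ is generated by $t$, $\VV_+(A) = 1 + tA[[t]]$, and $\VV_-(A) = 1 + t^{-1} {\rm Nil}(A)[t^{-1}]$. Let $\nu$ be the projection to $\underline{\Z}$, and let $(L\GG_m)^0$ be its kernel.

Let $\fo(A)$ be the ring of series $\sum f_i t^i \in A((t))$ with $f_i$ nilpotent for $i<0$. Let $\fm(A) \subset \fo(A)$ be the ideal where $f_0$ is nilpotent too. Then $1 + \fm \subset \fo^* = (L\GG_m)^0$, and the elements of $\fm$ are topologically nilpotent.

The map $\vp \mapsto \vp(t)$ is a bijection from $\Au$ to $\nu^{-1}(1)$. We define the rotations by $\rho_a(t) = at$, $a \in A^*$, and the translations by $\tau_x(t) = t+x$, where $x$ is nilpotent. The conditions $\vp(t) \in t\VV_+$ and $\vp(t) \in t\VV_-$ define subgroups $\Au^>$ and $\Au^<$. The decomposition of $\Au$ from~\cite[\S~2.2]{O2}, with the translations moved to the negative factor, gives unique factorizations
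\begin{equation} \label{dec-aut}
\Au = \Au^< \cdot \rho(\GG_m) \cdot \Au^> .
\end{equation}

The symbol $\CC : L\GG_m \times L\GG_m \to \GG_m$ is bimultiplicative, antisymmetric, $\Au$-invariant, and trivial on pairs of elements of $A[[t]]^*$. For $a \in A^*$ and $f \in \VV_-(A)$ we have
\begin{equation} \label{cc}
\CC(a, g) = a^{\nu(g)}, \qquad \CC(t,t) = -1, \qquad \CC(f, a+t) = f(-a)^{-1} .
\end{equation}
By~\cite{CC}, the symbol identifies $L\GG_m$ with its functor of characters.

An element $b \in \BB(R)$ is a series $f \in 1 + xR[[x]]$ such that $f(x+y+xy) = f(x)f(y)$. We write $u^b = f(u-1)$ for $u \in 1 + \fm(A)$, and we write the group $\BB(R)$ additively. The $1$-cocycle
$$
\omega(\vp) = t \, \vp(t)' / \vp(t)
$$
on $\Au$ takes values in $1+\fm$. Hence $\omega^b$ is a $1$-cocycle for any $b \in \BB(R)$.

\subsection{Loop group of a reductive group} \label{sec-loop}

For $y \in Y$ we write $f^y$ instead of $y(f)$. For each root $\alpha$ we fix parametrizations $x_{\pm \alpha}$ of the root subgroups $U_{\pm\alpha}$ that come from a homomorphism ${\rm SL}_2 \to G$. A positive system of roots gives opposite unipotent subgroups $U$ and $U^-$. The group $\pi_1(G)$ is the quotient of $Y$ by the coroot lattice.

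Let $G_{\rm sc}$ be the simply connected covering of the derived group, with maximal torus $T_{\rm sc}$. Multiplication gives a central extension of split reductive groups
\begin{equation} \label{cover}
1 \lrto Z \lrto G' = G_{\rm sc} \rtimes T \lrto G \lrto 1, \qquad Z \simeq T_{\rm sc} .
\end{equation}

We put $L^+G(A) = G(A[[t]])$. Let $L^>G(A)$ and $L^<G(A)$ be the kernels of the maps from $G(A[[t]])$ and $G(A[t^{-1}])$ to $G(A)$. The multiplication $L^<G \times G \times L^>G \to LG$ is an open immersion, see~\cite[\S~2]{Fa}. Its image $\cell$ is called the big cell.

Let $K(A)$ be the kernel of $G(\fo(A)) \to G(\fo(A)/\fm(A))$. It contains $L^>G(A)$ and all the points of $LG$ that are trivial modulo a nilpotent ideal of $A$. Since $\fm$ lies in the Jacobson radical of $\fo$ and $U^-TU$ is open in $G$, there are unique factorizations
\begin{equation} \label{gauss}
K = U^-(\fm) \cdot T(1+\fm) \cdot U(\fm) ,
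\end{equation}
where the factors are the corresponding congruence subgroups.

Let $k$ be a field. We lift $g \in LG(k)$ to $LG'(k)$, project it to $LT(k)$ and take the valuation. This gives the Kottwitz homomorphism $\nu : LG(k) \to \pi_1(G)$. It is $\Au(k)$-invariant, sends $t^y$ to the class of $y$, and vanishes on the root subgroups, on $G(k[[t]])$ and on $G(k[t^{-1}])$.

\begin{lemma} \label{generic}
\begin{enumerate}
\item Zariski locally on $\Spec A$, any element of $LG(A)$ has the form $u t^y c$ with $u \in LU(A)$, $y \in Y$, $c \in \cell(A)$. Hence $\nu$ defines a homomorphism $LG \to \underline{\pi_1(G)}$. We denote its kernel by $(LG)^0$.
\item For any $g_1, \ldots, g_l \in (LG)^0(A)$ there is, fppf locally, a point $x$ of $(LG)^0$ such that all $g_i x$ lie in $\cell$. In particular, $\cell$ generates $(LG)^0$ as a sheaf.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $k$ be the residue field of a point of $\Spec A$. Over $k$ we have the Iwasawa decomposition $g = u t^y c$ with $c \in G(k[[t]])$. Since $U(k[t,t^{-1}])$ is dense in $U(k((t)))$, we may take $u$ in the former group. As $U$ is an affine space, $u$ lifts to a neighbourhood of the point. Then $t^{-y}u^{-1}g \in \cell$ in a smaller neighbourhood.

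2. Each $t^{\alpha^\vee}$ is a product of elements $x_\beta(z t^m)$ with $z \in k$. Hence by the same decomposition there are products $e_i$ of such elements with $g_i e_i \in G(k[[t]])$. We concatenate these products and replace the scalars $z$ by independent variables. This gives a morphism $w : \mathbb A^N \to (LG)^0$ such that each open condition $g_i w \in \cell$ is nonempty on $\mathbb A^N_k$. So these conditions together define an open subscheme of $\mathbb A^N_A$ whose image contains the given point.
\end{proof}

\subsection{Lifting of loops}

The following proposition will allow us to treat the primes that divide the order of the torsion of $\pi_1(G)$.

\begin{prop} \label{lifting}
The homomorphism $LG' \to LG$ is an epimorphism of fppf sheaves.
\end{prop}
\begin{proof}
Points of $LU$ and $LT$ lift, and points of $L^+G$ lift Zariski locally. By Lemma~\ref{generic} it remains to lift $g \in L^<G(A)$. We may assume that $A$ is finitely generated over $\Z$. Put $z = t^{-1}$. The pullback of the $Z$-torsor~\eqref{cover} by $g$ is a finite collection of invertible $A[z]$-modules, trivial modulo $z$. They have finite order, because some power of any character of $Z$ extends to $G'$. We show that such a module $M$, with $M^{\otimes n} \simeq A[z]$, becomes trivial after a finite free extension of $A$ given by monic polynomials. Such polynomials can be lifted modulo the nilradical, and the Picard group is not changed by nilpotents. So we may assume that $A$ is reduced.

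Choose a generator $e_0$ of $M/zM$ and a trivialization of $M^{\otimes n}$ with $e_0^n = 1$. Over the normalization $\bar A$ of $A$ the module $M$ has a generator $e$ with $e(0) = e_0$, since $\Pic \bar A[z] = \Pic \bar A$. The unit $e^n$ of $\bar A[z]$ is constant, so $e^n=1$. Realize $M$ as a direct summand of a finite free module, and let $A_1 \subset \bar A$ be generated over $A$ by the coefficients $x_1, \ldots, x_l$ of the coordinates of $e$. Then $A_1$ is finite over $A$, and $e$ generates $M \otimes_A A_1$.

Two homomorphisms $A_1 \to C$ that agree on $A$ send $e$ to generators whose ratio $\zeta \in C[z]$ satisfies $\zeta^n = 1$ and $\zeta(0) = 1$. So they coincide if $C$ is a field or if $n \in C^*$. Therefore $\Spec A_1 \to \Spec A$ is a universal homeomorphism, and $A[1/n] \to A_1[1/n]$ is a finite epimorphism, hence surjective. Thus a power of $n$ kills $A_1/A$.

Let $x \in A_1$ and let $p$ be a prime divisor of $n$. In characteristic $p$ a power of the Frobenius morphism factors through any finite universal homeomorphism, see~\cite[\S~6]{Ko}. So $x^{p^j} \equiv a \pmod{pA_1}$ for some $j$ and some $a \in A$. It follows that
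$$
(X-x)^{p^{i+j}} \equiv (X^{p^j} - a)^{p^i} \pmod{p^i A_1[X]} .
$$
For large $i$ the intersection of the rings $A + p^iA_1$ over all $p \mid n$ is $A$. Hence $(X-x)^m \in A[X]$ when $m$ is a large power of $n$.

Now put $A' = A[X_1, \ldots, X_l]/((X_1 - x_1)^m, \ldots, (X_l - x_l)^m)$. The surjection $A' \to A_1$, $X_i \mapsto x_i$, has nilpotent kernel, as one sees from the embedding $A' \subset A' \otimes_A A_1$. So $M$ is trivial over $A'[z]$.
\end{proof}

\section{Equivariant central extensions} \label{sec-ext}

\subsection{General definitions}

By a central extension of a group ind-scheme $N$ we mean a central extension of fppf sheaves of groups $1 \to \GG_m \to E \to N \to 1$. The Baer sum, written multiplicatively, gives the group $\CE_R(N)$. The group $H^2(N_R, \GG_{m,R})$ of~\cite{O2} is the subgroup of extensions that have a section $\sigma$ as functors, the cocycle being $\sigma(g)\sigma(h)\sigma(gh)^{-1}$. The group $N$ acts on $E$ by conjugation. For commuting points $g,h$ of $N$ we denote by $[g,h] \in \GG_m$ the commutator $\tilde g \tilde h \tilde g^{-1} \tilde h^{-1}$ of their local lifts.

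An {\em equivariant extension} of $LG$ is a central extension $E$ with an action of $\Au$ that lifts the action on $LG$ and is trivial on $\GG_m$. A central extension of $\G_G$ restricts to an equivariant extension $E$ of $LG$, and it is the product of $E \rtimes \Au$ with the pullback of its restriction to $\Au$. Thus
\begin{equation} \label{product}
\CE_R(\G_G) = \CE_R(\Au) \times \CE^{\Au}_R(LG) .
\end{equation}
A central extension of $\underline{\pi_1(G)}$, taken with the trivial action of $\Au$, pulls back under $\nu$ to an equivariant extension of $LG$.

\subsection{Conical groups}

Let $\GG_m$ act on a group ind-scheme $N$ by automorphisms. We call $N$ {\em conical} if, possibly after inverting the action, it is a filtered union of stable closed subschemes $\Spec S$ with $S = R \oplus S_+$, where the ideal $S_+$ of the unit has only positive weights. We call the schemes $\Spec S/S_+^j$ the infinitesimal neighbourhoods of the unit.

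The groups $L^>G$, $L^<G$, $\Au^>$, $\Au^<$, and in particular $\VV_\pm$, are conical for rotations. The groups $LU$ and $LU_\alpha$ are conical for conjugation by a cocharacter that is positive on the roots involved.

\begin{lemma} \label{cone}
Let $N$ be conical over any ring $R$.
\begin{enumerate}
\item A $\GG_m$-invariant function on $N$ is constant.
\item Let $E$ be a central extension of $N$ with a lift of the action of $\GG_m$ that is trivial on the kernel. Then $E$ has a unique $\GG_m$-equivariant section $s$ with $s(1)=1$, and $s$ is a homomorphism. Uniqueness holds also on each infinitesimal neighbourhood of the unit.
\item A function on an open neighbourhood of the unit section that vanishes on all infinitesimal neighbourhoods is zero.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is clear. On $\Spec S$ the extension is given by a graded invertible module $M$ with $M/S_+M = R$ in degree zero. By the graded Nakayama lemma a lift of $1$ of degree zero is a basis of $M$. It is unique, since $S_0 = R$. These bases give $s$, and $s(g)s(h)s(gh)^{-1} = 1$ by item~1 for $N \times N$.

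In item 3 the open subset of $\Spec S$ contains $\Spec S[1/f]$ for some $f \in 1 + S_+$. Such an $f$ is not a zero divisor, so this subset is schematically dense. On it the function is $h/f^m$ with $h \in \bigcap_j S_+^j = 0$.
\end{proof}

We call $s$ the {\em canonical section}. By uniqueness, after any base change it is preserved by each automorphism of $E$ that is trivial on the kernel and commutes with the action of $\GG_m$.

\begin{lemma} \label{char}
Over any ring, a character of $(LG)^0$ that is trivial on $(LT)^0$ is trivial. If $G = G_{\rm sc}$, then all characters of $LG$ and all homomorphisms from $L^+G$ to $\GG_m$ or $\GG_a$ are trivial.
\end{lemma}
\begin{proof}
Each of these homomorphisms is invariant under conjugation by $T$. So it is trivial on the root subgroups by Lemma~\ref{cone}. In the first case it is therefore trivial on $G$, and on $K \supset L^>G$ by~\eqref{gauss}. By item~3 of Lemma~\ref{cone} it is trivial on $L^<G$. Hence it is trivial on $\cell$, which generates $(LG)^0$.

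If $G = G_{\rm sc}$, then the points of $LT$ and of $L^+T$ are products of root elements of $LG$ and of $L^+G$ respectively. This settles the case of $LG$. For $L^+G$ we use that the open subscheme $L^+U^- \cdot L^+T \cdot L^+U$ is schematically dense.
\end{proof}

\subsection{The function $q_E$} \label{sec-q}

From now on $\Spec R$ is nonempty and connected.

\begin{defin}
Let $E$ be an equivariant extension of $L\GG_m$, let $s$ be its canonical section over $\VV_+$, and let $\tilde t$ be a local lift of $t$. For $u \in 1 + {\rm Nil}(A)$ we define $\epsilon_E(u) \in A^*$ by the following equality of lifts of $u+t$:
\begin{equation} \label{eps}
\tilde t^{\,-1} \rho_u(\tilde t\,) \cdot s(1 + t/u) = \epsilon_E(u) \cdot \tau_{u-1} \bigl( s(1+t) \bigr) .
\end{equation}
For an equivariant extension $E$ of $LG$ and $y \in Y$ we put $q_E(y) = \epsilon_{y^*E}$.
\end{defin}

The function $\epsilon_E$ does not depend on $\tilde t$ and is multiplicative in $E$. We will see in Theorem~\ref{torus} that it belongs to $\BB(R)$. When $\epsilon_{y^*E}(u) = u^b$, we write $q_E(y) = b$.

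We recall the determinant central extension (see~\cite[\S~5.3]{O2} and, for lattices in general, \cite{Dr}). Let $V$ be a representation of $G$ on a free $\Z$-module of finite rank, and $O = V \otimes A[[t]]$. For $g \in \G_G(A)$ and large $l$ the module $gO/t^lO$ is finitely generated and projective. Put
$$
\det(gO \mid O) = \Hom_A \Bigl( \bigwedge\nolimits^{\max} (gO/t^lO), \, \bigwedge\nolimits^{\max} (O/t^lO) \Bigr) .
$$
The extension $D_V$ consists of pairs $(g,e)$, where $e$ generates this module, with the product $(g_1,e_1)(g_2,e_2) = (g_1g_2, \, g_1(e_2) \otimes e_1)$. It has the splitting $g \mapsto (g,1)$ over the stabilizer of $O$. For the standard representation of $\GL_n$ we obtain $D_n$.

We regard a character $\chi$ of $G$ as the $1$-cocycle $(h, \vp) \mapsto \chi(h)$ on $\G_G$.

\begin{prop} \label{examples}
Let $\chi, \chi'$ be characters of $G$, let $b \in \BB(R)$, and let $\chi_1, \ldots, \chi_n$ be the weights of $V$. Then $q_E(y)$ is given by the table
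$$
\begin{array}{c|c|c|c|c}
E & D_V & \langle \chi, \chi' \rangle & \langle \chi, \Omega \rangle & \langle \chi, \omega^b \rangle \\[2pt] \hline
\rule{0pt}{15pt} q_E(y) & \sum_i \binom{\chi_i(y)}{2} & \chi(y) \chi'(y) & \chi(y) & \chi(y)\, b
\end{array}
$$
\end{prop}
\begin{proof}
The rotation $\rho_u$ acts on $\det(t^m A[[t]] \mid A[[t]])$ by $u^{\binom m2}$ for every $m \in \Z$. Hence for a lift $e$ of $t^y$ to $D_V$ we have $e^{-1}\rho_u(e) = u^{N} (u^y,1)$, where $N = \sum_i \binom{\chi_i(y)}{2}$. The other terms of~\eqref{eps} lie in the image of the splitting over the stabilizer of $O$, which contains $L^+G$, the rotations and the translations. This gives the first entry.

For the other entries we may assume, by bimultiplicativity, that $G = \GG_m$, $y=1$ and $\chi = \chi' = \Lambda$. Let $\sigma$ be the section with cocycle~\eqref{cup}. For $\langle \Lambda, \Lambda \rangle$ it is $\Au$-equivariant and multiplicative on $L^+\GG_m$, and $\sigma(t)\sigma(u) = u^{-1}\sigma(ut)$. So $\epsilon(u) = u$.

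For $\langle \Lambda, \lambda \rangle$, where $\lambda$ is a $1$-cocycle on $\Au$, the section $\sigma$ is a homomorphism on $L\GG_m$, and
\begin{equation} \label{action}
\vp(\sigma(h)) = \CC(\lambda(\vp), \vp(h)) \cdot \sigma(\vp(h)) .
\end{equation}
For $\lambda = \Omega$ or $\omega^b$ the section $\sigma$ is canonical over $\VV_+$, and so
$$
\epsilon(u) = \CC(\lambda(\rho_u), ut) \cdot \CC(\lambda(\tau_{u-1}), u+t)^{-1} .
$$
We have $\Omega(\rho_u) = u$, $\Omega(\tau_x) = 1$, $\omega^b(\rho_u) = 1$ and $\omega^b(\tau_x) = (1 + x/t)^{-b}$. By~\eqref{cc} we obtain $u$ in the first case and $(1 - (u-1)/u)^{-b} = u^b$ in the second.
\end{proof}

\section{Central extensions in the case of a torus} \label{sec-tori}

\subsection{Invariant functions, pairings and $1$-cocycles}

\begin{lemma} \label{invar}
\begin{enumerate}
\item An $\Au$-invariant function on $(L\GG_m)^0$ is constant.
\item An $\Au$-invariant bimultiplicative morphism $P : L\GG_m \times L\GG_m \to \GG_m$ has the form $P(f,g) = \CC(f,g)^k c^{\nu(f)\nu(g)}$ with $k \in \Z$ and $c \in R^*$.
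\item A $1$-cocycle $\lambda : \Au \to L\GG_m$ that is trivial on the rotations equals $\omega^b$ for some $b \in \BB(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\Phi$ be the function, and let $f = \sum f_it^i \in (L\GG_m)^0(A)$. If $f_1$ is invertible, then $\nu(f - f_0) = 1$, so $f = \vp(f_0+t)$ for some $\vp$. Hence $\Phi(f) = p(f_0)$, where $p(c) = \Phi(c+t) \in R[c,c^{-1}]$. By translation invariance $p(1+x) = p(1)$ in $R[[x]]$, so $p$ is constant. Finally, $(L\GG_m)^0$ is a union of affine schemes on which $f_1$ is a free polynomial variable, and so is not a zero divisor.

2. The map $g \mapsto P(\cdot, g)|_{\GG_m}$ is a homomorphism $L\GG_m \to \underline{\Z}$. Since $(L\GG_m)^0$ has connected fibres, $P(a,g) = a^{k\nu(g)}$. Dividing by $\CC^k$, we may assume that $k=0$. Then $P(t,g) = P(at, \rho_a g) = P(t, \rho_a g)$. So $P(t, \cdot)$ is trivial on $\VV_\pm$ by Lemma~\ref{cone}, and on $\GG_m$ by taking $g=t$. Thus $P(t,g) = c^{\nu(g)}$. By invariance $P(f,g) = c^{\nu(g)}$ for all $f$ with $\nu(f)=1$, and such $f$ generate $L\GG_m$.

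3. We have $\lambda(\rho_a \vp \rho_a^{-1}) = \rho_a(\lambda(\vp))$. So the coefficient of $t^m$ in $\lambda(\vp)$ has weight $m$, where the coefficient of $t^i$ in $\vp(t)/t$ has weight $i$. Hence
$$
\lambda(\Au^>) \subset \VV_+, \qquad \lambda(\Au^<) \subset \VV_-, \qquad \lambda(\tau_x) = f(x/t)
$$
for some $f \in 1 + xR[[x]]$. The cocycle condition for translations, evaluated at $t=1$, is $f(x+y) = f(x) f(y/(1+x))$. This means that $f \in \BB(R)$. After multiplying $\lambda$ by a power of $\omega$ with exponent in $\BB(R)$, we may assume that $\lambda(\tau_x) = 1$. We show that then $\lambda = 1$.

For $\vp \in \Au^>(A)$ and a nilpotent $x$ in an $A$-algebra we can write $\tau_x \vp = \psi \rho_a \tau_y$ with $\psi \in \Au^>$. Then $\tau_x(\lambda(\vp)) = \lambda(\psi)$. Putting $t=0$, we see that the series $\lambda(\vp)$ takes the value $1$ at $x$. Since $x$ is arbitrary, $\lambda(\vp)=1$.

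By~\eqref{dec-aut} all values of $\lambda$ now lie in $\VV_-$. Let $\lambda(\vp) = p(t^{-1})$, and let $\psi \in \Au^>(A[z])$ be given by $\psi(t^{-1}) = t^{-1} + z$. Then $\lambda(\psi\vp) = p(t^{-1}+z)$ lies in $\VV_-$. Its constant term is $p(z)$, so $p=1$.
\end{proof}

\subsection{Classification}

\begin{Th} \label{torus}
The map $E \mapsto q_E$ is a surjective homomorphism $\CE^{\Au}_R(LT) \to Q(T,R)$. Its kernel consists of the pullbacks of central extensions of $\underline Y$. If $\kappa$ is the bilinear form of $q_E$, then
\begin{equation} \label{comm}
[f^y, g^z] = \CC(f,g)^{\kappa(y,z)} \, c(y,z)^{\nu(f)\nu(g)}
\end{equation}
for a bimultiplicative map $c : Y \times Y \to R^*$.
\end{Th}
\begin{proof}
Choose a basis $e_i$ of $Y$ with the dual basis $\chi_i$. By Lemma~\ref{invar} the commutator of $E$ has the form~\eqref{comm} with some integer matrix $(k_{ij})$ in place of $\kappa$. This matrix is symmetric, since both the commutator and $\CC$ are antisymmetric. In $D_1$ we have $[a,t]=a$ for $a \in \GG_m$. Therefore the commutator of
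$$
E_1 = E \cdot \prod_i (\chi_i^* D_1)^{-k_{ii}} \cdot \prod_{i<j} \langle \chi_i, \chi_j \rangle^{-k_{ij}}
$$
factors through $Y \times Y$. Let $E_Y$ be the restriction of $E_1$ to $t^{\underline Y}$. Then $E_2 = E_1 \cdot (\nu^*E_Y)^{-1}$ is commutative and has a splitting $\sigma$ over $t^{\underline Y}$.

The rotations act trivially on $E_2|_T$, since a bimultiplicative morphism $\GG_m \times T \to \GG_m$ is trivial. So the formula $\sigma(a^{e_i}) = \sigma(t^{e_i})^{-1} \rho_a(\sigma(t^{e_i}))$ defines a splitting over $T$. Together with the canonical sections over $L^>T$ and $L^<T$ we obtain a splitting $\sigma$ of $E_2$ that commutes with rotations.

By the self-duality of $L\GG_m$, on the $i$th factor $\Au$ acts by formula~\eqref{action} for a unique morphism $\lambda_i : \Au \to L\GG_m$. It is a $1$-cocycle and is trivial on the rotations. By Lemma~\ref{invar} we get $E_2 \simeq \prod_i \langle \chi_i, \omega^{b_i} \rangle$. Clearly, $q_{\nu^* E_Y} = 0$. Now Proposition~\ref{examples} gives
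$$
q_E \Bigl( \sum y_ie_i \Bigr) = \sum_i k_{ii} \binom{y_i}{2} + \sum_{i<j} k_{ij} y_iy_j + \sum_i b_i y_i .
$$
The bilinear form of this function has the matrix $(k_{ij})$, and each element of $Q(T,R)$ has a unique expression of this kind. All the statements follow.
\end{proof}

\section{Reduction to the maximal torus} \label{sec-uniq}

In this section $E$ is an equivariant extension of $LG$ over $R$, and $\kappa$ is the bilinear form of $q_E$.

\subsection{Lifts of root subgroups}

The canonical sections over $LU_\alpha$ and $LU$ commute with $\Au$ and with conjugation by $LT$. In particular, they do not depend on the contracting cocharacter and agree with each other. Let $\tx_\alpha(f)$ be the canonical lift of $x_\alpha(f)$. We fix $\alpha$ and, following~\cite{St}, for $f \in L\GG_m(A)$ we put
$$
\tw(f) = \tx_\alpha(f)\, \tx_{-\alpha}(-1/f)\, \tx_\alpha(f), \qquad \hh(f) = \tw(f) \tw(1)^{-1} = \tw(f)\tw(-1) .
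$$
Then $\hh$ is an $\Au$-equivariant lift of the map $f \mapsto f^{\alpha^\vee}$, and $\hh(1)=1$. Conjugation by $g^y$ sends $\tw(f)$ to $\tw(g^{\alpha(y)}f)$.

\begin{prop} \label{necessary}
We have $q_E \in Q(G,R)$. Moreover, $[t^y, t^{\alpha^\vee}] = (-1)^{\kappa(y,\alpha^\vee)}$ for all $y$ and $\alpha$.
\end{prop}
\begin{proof}
By Lemma~\ref{cone}, $\hh$ is the canonical section over $\VV_+$, and $\hh(a)\hh(f) = \hh(af)$ for $a \in \GG_m$, $f \in \VV_+$. So~\eqref{eps} for the cocharacter $\alpha^\vee$ becomes
$$
\hh(ut) = \epsilon(u) \, \hh(t) \hh(u) .
$$
This formula extends $\epsilon$ to a function on the whole group $\GG_m$. It is multiplicative on the formal neighbourhood of $1$ by Theorem~\ref{torus}, and hence everywhere. Thus $k = q_E(\alpha^\vee)$ is an integer. Let $m = \alpha(y)$. Conjugation by $a^y$ sends $\hh(t)$ to $\hh(a^mt)\hh(a^m)^{-1} = a^{mk}\hh(t)$. By~\eqref{comm} this means that $\kappa(y,\alpha^\vee) = mk$.

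The elements $\tw(g)$ and $\hh(g/f)\tw(f)$ have the same image in $LG$. Therefore $\tw(g)\tw(f) = \tw(g^2/f)\tw(g)$. It follows that $\tw(tf)\tw(-f)$ does not change when $f$ is replaced by $-tf$. Hence conjugation by $(-t)^y$ fixes $\hh(t) = \tw(t)\tw(-1)$. So $[t^y, t^{\alpha^\vee}] = [(-1)^y, t^{\alpha^\vee}]$, and we use~\eqref{comm} again.
\end{proof}

\subsection{Extensions with $q_E = 0$}

\begin{Th} \label{kernel}
If $q_E=0$, then $E$ is the pullback of a central extension of $\underline{\pi_1(G)}$, which is unique up to isomorphism.
\end{Th}
\begin{proof}
By Theorem~\ref{torus} the restriction of $E$ to $LT$ comes from $\underline Y$. This gives an $\Au$-equivariant splitting $s_T$ over $(LT)^0$ whose image is central in $E|_{LT}$. We will extend it to $(LG)^0$.

\medskip

{\em Relation in rank one.} By item~1 of Lemma~\ref{invar}, $\hh(f) = s_T(f^{\alpha^\vee})$ for $f \in \fo^*$. So $\hh$ is multiplicative on $\fo^*$. For $u,f \in \fo^*$ we obtain
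$$
\tw(uf)\hh(u) = \hh(u)\tw(f/u) = \tw(f) .
$$
We claim that for $a,b \in \fo$ with $u = 1+ab \in \fo^*$ we have
\begin{equation} \label{rank-one}
\tx_\alpha(a) \, \tx_{-\alpha}(b) = \tx_{-\alpha}(b/u) \, s_T(u^{\alpha^\vee}) \, \tx_\alpha(a/u) .
\end{equation}
This holds in $LG$, so the ratio of the two sides is a function of $(a,b)$. The constant term of $b$ is not a zero divisor on the ind-scheme of such pairs. So we may assume that $b \in \fo^*$. Then $\tx_{-\alpha}(b) = \tx_\alpha(1/b)\tw(-1/b)\tx_\alpha(1/b)$, and similarly for $b/u$. The two sides of~\eqref{rank-one} become
$$
\tx_\alpha(u/b)\, \tw(-1/b)\, \tx_\alpha(1/b) \qquad \mbox{and} \qquad \tx_\alpha(u/b)\, \tw(-u/b)\, \hh(u)\, \tx_\alpha(1/b) ,
$$
and these are equal.

\medskip

{\em Splitting over $K$ and over $G$.} Given a positive system, we define a section $s_K$ over $K$ by applying $s_T$ and the canonical sections to the factors in~\eqref{gauss}. When the positive system is reflected in a simple root, the factorization changes by the image of~\eqref{rank-one} in $LG$. So $s_K$ does not depend on the positive system. The equality $s_K(xg) = s_K(x)s_K(g)$ is clear for $x \in T(1+\fm)$. It is clear also for $x \in U_\alpha(\fm)$, if we choose a system for which $\alpha$ is negative. Hence $s_K$ is a homomorphism. It commutes with rotations. So it agrees with the canonical sections over $L^>G$ and over the infinitesimal neighbourhoods of the unit in $L^<G$.

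The group $E|_G$ is reductive over $R$, with the split maximal torus $\GG_m \times s_T(T)$. By~\eqref{rank-one} its coroots are $s_T \circ \alpha^\vee$, see~\cite[XX, 2.1]{SGA}. The projection of this torus to $\GG_m$ kills the coroots, so it extends to a character of $E|_G$. This gives a splitting $s_G$ over $G$ that agrees with $s_T$ and with the lifts $\tx_\alpha$. Hence it agrees with $s_K$ on $G \cap K$.

\medskip

{\em Section over the big cell.} Let $s_-$ and $s_+$ be the canonical sections over $L^<G$ and $L^>G$. They commute with conjugation by $G$. We define a section over $\cell$ by
$$
s(g_-g_0g_+) = s_-(g_-) \, s_G(g_0) \, s_+(g_+) .
$$
It restricts to $s_T$ on $(LT)^0$. If $g$, $h$ and $gh$ lie in $\cell$, then $s(g)s(h)s(gh)^{-1} = F(g_+,h_-)$, where
$$
F(x,y) = s(x)s(y)s(xy)^{-1}
$$
is a function on the open part of $L^>G \times L^<G$ where $xy \in \cell$. This product is conical if we invert the rotations on one factor. On an infinitesimal neighbourhood of its unit the elements $x$, $y$ and the three factors of $xy$ are trivial modulo a nilpotent ideal. There $s$ coincides with $s_K$, so $F=1$. By item~3 of Lemma~\ref{cone}, $F=1$ everywhere.

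\medskip

{\em Extension to $(LG)^0$.} Put $W = E|_{\cell}$ and $\theta(z s(g)) = z$ for $z \in \GG_m$. We have proved that $\theta(xy) = \theta(x)\theta(y)$ whenever $x,y,xy \in W$. For a point $e$ of $E$ over $(LG)^0$ we choose locally, by Lemma~\ref{generic}, a point $x$ with $x, ex \in W$. We put $\bar\theta(e) = \theta(ex)/\theta(x)$.

If $x'$ is another choice, take $y$ such that $y$, $ey$, $x^{-1}y$ and $x'^{-1}y$ lie in $W$. Then $\theta(ey) = \theta(ex)\theta(x^{-1}y)$ and $\theta(y) = \theta(x)\theta(x^{-1}y)$, and similarly for $x'$. So both choices give $\theta(ey)/\theta(y)$, and $\bar\theta$ is well defined by descent. Taking $x$ with $x, e_2x, e_1e_2x \in W$, we see that $\bar\theta(e_1e_2) = \bar\theta(e_1)\bar\theta(e_2)$. Since $\bar\theta$ extends $\theta$, its kernel gives a splitting $s$ over $(LG)^0$ that extends $s_T$.

\medskip

{\em Passage to the quotient.} By Lemma~\ref{char}, $s$ is the only splitting that extends $s_T$, and this remains true after any base change. So $s$ commutes with $\Au$ and with conjugation by all $t^y$. Therefore the image of $s$ is normal in $E$, and the quotient is a central extension of $\underline{\pi_1(G)}$ whose pullback is $E$. The group $\Au$ acts on it trivially, because it acts trivially on $E|_{LT}/s_T((LT)^0)$.

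Finally, an $\Au$-invariant character of $(LG)^0$ is trivial by Lemmas~\ref{invar} and~\ref{char}. So $s$ is the only $\Au$-equivariant splitting over $(LG)^0$. This gives the uniqueness.
\end{proof}

\section{Construction of central extensions} \label{sec-exist}

\subsection{Simply connected groups}

Let $H$ be an almost simple factor of $G_{\rm sc}$, with Lie algebra $\mathfrak h$ and a short coroot $\theta^\vee$. Let $\Gr = LH/L^+H$. We use the following results of Faltings~\cite{Fa} (see also~\cite[\S~4]{Lo}). The ind-scheme $\Gr$ is a filtered union of Schubert schemes that are flat and projective over $\Z$. Their geometric fibres are integral and have $H^1(\oo)=0$. There is a line bundle $\mathcal L$ on $\Gr$ over $\Z$ that freely generates the Picard group of each such fibre of positive dimension. By cohomology and base change it follows that for any ring $A$
\begin{equation} \label{pic}
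\oo(\Gr_A) = A, \qquad \Pic(\Gr_A) = \Pic(A) \times \mathcal L^{\underline{\Z}(A)} .
\end{equation}

By~\eqref{pic}, for a line bundle $\mathcal M$ on $\Gr_A$ the points of $LH$ together with lifts of their action to $\mathcal M$ form a central extension $E(\mathcal M)$, which is multiplicative in $\mathcal M$. A central extension $E$ of $LH_A$ with a splitting over $L^+H$ acts on the $\GG_m$-torsor $E/L^+H$ over $\Gr_A$. So $E \simeq E(\mathcal M)$ for the corresponding $\mathcal M$.

For $D_{\mathfrak h}$ we get the determinant line bundle. Its degree is, up to sign, the Dynkin index $d = \frac12 \sum_\beta \beta(\theta^\vee)^2$, where $\beta$ runs over the roots of $H$, see~\cite[\S~5]{KNR}. Replacing $\mathcal L$ by its inverse if necessary, we obtain $D_{\mathfrak h} \simeq E_H^d$ over $LH$, where $E_H = E(\mathcal L)$.

\begin{prop} \label{basic}
The action of $\Gamma = LT \rtimes \Au$ on $LH$ lifts uniquely to $E_H$, and $q_{E_H}(\theta^\vee)=1$.
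\end{prop}
\begin{proof}
By Lemma~\ref{char} a point $\gamma \in \Gamma(A)$ has at most one lift to an automorphism of $E_H$ trivial on $\GG_m$. So it is enough to prove that lifts exist for the universal points. By the explicit form of $\Gamma$ we may take $A = P[z_1, \ldots, z_N]/(z_1, \ldots, z_N)^N$, where $P$ is a polynomial ring over $\Z$ with finitely many of its variables inverted. Let $I = (z_1, \ldots, z_N) \subset A$. We have to show that $E = \gamma^*E_H \cdot E_H^{-1}$ is trivial. We know that $E^d$ is trivial, because $D_{\mathfrak h}$ is defined on $LH \rtimes \Gamma$.

First we split $E$ over $L^+H$. The ring $\Z[H]$ is factorial, the units of $\Z[H \times H]$ are $\pm 1$, and $\oo(L^+H)$ is a polynomial ring over $\Z[H]$. Hence $\Pic(L^+H_A)=0$, and over $L^+H$ the extension is given by a cocycle $c$ with $c \equiv 1 \pmod I$. We have $c^d = \delta\beta$ for a $1$-cochain $\beta$.

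Suppose that $c \equiv 1 \pmod{I^j}$. Then $\beta$ is a character modulo $I^j$, so $\beta \equiv 1 \pmod{I^j}$ by Lemma~\ref{char}. Write $c = 1+c_j$ and $\beta = 1 + \beta_j$ modulo $I^{j+1}$. Here $c_j$ and $\beta_j$ are additive cochains on $L^+H$ with coefficients in the free Abelian group $I^j/I^{j+1}$, and $d c_j = \delta\beta_j$. Modulo $d$, each coordinate of $\beta_j$ is a homomorphism $L^+H \to \GG_a$ over $\Z/d$. It is zero by Lemma~\ref{char}. Thus $\beta_j = d\beta'$, and $c_j = \delta\beta'$, since there is no $\Z$-torsion. So we can change $c$ by a coboundary to get $c \equiv 1 \pmod{I^{j+1}}$. After finitely many steps $c=1$.

Now $E \simeq E(\mathcal M)$. Splittings over $L^+H$ are unique, so $\mathcal M^d$ is the bundle attached to the trivial extension $E^d$, and it is trivial. By~\eqref{pic} the bundle $\mathcal M$ comes from $A$. Hence $E$ is trivial.

By uniqueness of lifts the isomorphism $D_{\mathfrak h} \simeq E_H^d$ is equivariant. Proposition~\ref{examples} gives $d \cdot q_{E_H}(\theta^\vee) = \sum_\beta \binom{\beta(\theta^\vee)}{2} = d$.
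\end{proof}

\subsection{Arbitrary reductive groups}

\begin{Th} \label{classif}
Let $G$ be a split reductive group and let $R$ be a ring with nonempty connected spectrum. Then the following sequence is exact:
$$
1 \lrto \CE_R(\underline{\pi_1(G)}) \stackrel{\nu^*}{\lrto} \CE^{\Au}_R(LG) \xrightarrow{\; E \mapsto q_E \;} Q(G,R) \lrto 0 .
$$
\end{Th}
\begin{proof}
In view of Proposition~\ref{necessary} and Theorem~\ref{kernel}, it remains to realize a given $q \in Q(G,R)$. Let $Y'$ be the cocharacter lattice of $T' = T_{\rm sc} \times T \subset G'$. Let $q' \in Q(G',R)$ be the pullback of $q$ under~\eqref{cover}, and let $\kappa$ be its bilinear form.

\medskip

{\em An extension of $LG'$.} Each factor $H$ of $G_{\rm sc}$ gives an equivariant extension of $LG'$, namely the pullback of $E_H \rtimes LT$. By Proposition~\ref{basic} there is a product $E_1$ of their powers such that $q_2 = q' - q_{E_1}$ vanishes on a short coroot of each factor. By Definition~\ref{def-Q} we have equalities of integers
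$$
\alpha(\beta^\vee) \, q_2(\alpha^\vee) = \beta(\alpha^\vee) \, q_2(\beta^\vee) .
$$
So $q_2$ vanishes on all coroots. Using the definition again, we see that $q_2$ factors through $\pi_1(G')$, which is the cocharacter lattice of the torus $G'/G_{\rm sc}$. Thus the proof of Theorem~\ref{torus} realizes $q_2$, and we obtain an extension $E'$ of $LG'$ with $q_{E'} = q'$. All its factors are defined over $\Z$ or are given by cocycles. So every $t^y$ has a lift to $E'(R)$.

\medskip

{\em Correction of signs.} On $Y'$ we have two alternating bimultiplicative maps
$$
[t^y, t^z] \qquad \mbox{and} \qquad (-1)^{\kappa(y,z) + \kappa(y,y)\kappa(z,z)} .
$$
They agree when $z$ is a coroot, by Proposition~\ref{necessary} and since $\kappa(\alpha^\vee, \alpha^\vee)$ is even. So their ratio is an alternating map on the free Abelian group $\pi_1(G')$. It is the commutator of a bimultiplicative $2$-cocycle with values in $R^*$. After twisting $E'$ by this cocycle, which does not change $q_{E'}$, we may assume that the two maps are equal.

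\medskip

{\em Descent to $LG$.} For a cocharacter $y$ of $Z$ we have $q'(y)=0$ and $\kappa(y, \cdot) = 0$, and hence $[t^y,t^z]=1$ for all $z$. By~\eqref{comm} the commutator of $LZ$ with $LT'$ is trivial. The commutator with a point of $LZ$ is a character of $LG'$, so it is trivial by Lemma~\ref{char}. Thus $E'|_{LZ}$ is central in $E'$.

By Theorem~\ref{torus}, $E'|_{LZ}$ comes from an extension of the cocharacter lattice of $Z$. That extension is commutative, and every element of the lattice lifts over $R$. Hence it splits, and we get an $\Au$-equivariant splitting $s$ of $E'$ over $LZ$. By Proposition~\ref{lifting} the quotient $E = E'/s(LZ)$ is an equivariant extension of $LG$ whose pullback is $E'$. Since $Y' \to Y$ is surjective, $q_E=q$.
\end{proof}

\begin{nt} \em
The answer depends on $R$. We have $Q(\GG_m,R) = \Z \oplus \BB(R)$. In particular, the form $\kappa$ is integral even over $\Q$, while for the Lie algebra it can be any rational number. Also $Q({\rm PGL}_2,R) = \{ b \in \BB(R) \mid 2b \in \Z \}$, with $q(y) = by^2$. Over a field this group is $\frac12\Z$ if the characteristic is not $2$, and is $\Z$ otherwise.
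\end{nt}

\section{Comparison of central extensions over $\Z$} \label{sec-RR}

In this section $R=\Z$.

\subsection{Restriction to the automorphism group}

Let $L_m = t^{m+1}\frac{\partial}{\partial t} \in \Lie \Au$, so that $[L_m,L_l] = (l-m)L_{m+l}$. A $2$-cocycle $c$ on $\Au$ gives a Lie algebra cocycle $\Lie c$. Namely, $c(d_1,d_2)/c(d_2,d_1) = 1 + \Lie c(d_1,d_2)\, \varepsilon_1\varepsilon_2$ for tangent vectors $d_i$ over $\Z[\varepsilon_i]/(\varepsilon_i^2)$. We put
$$
u_m(c) = \Lie c \, (L_m, L_{-m}), \qquad v(c) = u_2(c) - 2u_1(c) \in \Z .
$$
For a coboundary, $u_m$ is proportional to $m$. So $v$ depends only on the class of $c$. Let $D_0$ be the restriction of $D_1$ to $\Au$. The calculations in~\cite[\S~8.1]{O2}, which are made over any ring, give $u_m = (m^3-m)/6$ for the natural cocycle of $D_0$, and $u_m = 2(m^3-m)$ for $\langle \Omega, \Omega \rangle$. Hence
\begin{equation} \label{charges}
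v(D_0) = 1, \qquad v(\langle \Omega, \Omega \rangle) = 12 .
\end{equation}
We need the following integral complement to~\cite[Theorem~5.1]{O1}.

\begin{prop} \label{aut}
Every central extension of $\Au$ over $\Z$ is given by a cocycle, and $v : \CE_\Z(\Au) \to \Z$ is an isomorphism. The group $\Au$ has no nontrivial characters over $\Z$.
\end{prop}
\begin{proof}
A central extension $E$ splits over the rotations, because $\Pic \Z[a^{\pm 1}] = 0$ and the units of $\Z[a^{\pm1}, b^{\pm1}]$ are $\pm a^ib^j$. Such a splitting and the canonical sections over $\Au^<$ and $\Au^>$ give a section by~\eqref{dec-aut}. Its cocycle is $c(g,h) = F(g_+,h_-)$, where $F = c|_{\Au^> \times \Au^<}$ and $g_\pm$ are the outer factors of $g$. Let $r(g) = a$ when the middle factor of $g$ is $\rho_a$. Multiplying the splitting by $a^k$ multiplies $F(x,y)$ by $r(xy)^{-k}$ and adds $2mk$ to $u_m$.

We claim that $F=1$ if $u_1=u_2=0$. By rotation invariance $F = 1 + \sum_{m>0} F_m$, where $F_m$ is a polynomial over $\Z$ of weight $m$ in $x$ and of weight $-m$ in $y$. The cocycle condition gives
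$$
F(xx',y) = F(x',y) \, F(x, (x'y)_-), \qquad F(x,yy') = F(x,y) \, F((xy)_+, y') .
$$
Let $F_m$ be the first nonzero term. We compare the terms of total weight $m$ in $x,x'$, and those of total weight $-m$ in $y,y'$. This shows that $F_m$ is a homomorphism to $\GG_a$ in each variable. In characteristic zero a nonzero homomorphism of this kind has a nonzero linear part. Applying this to both variables, we get $u_m \ne 0$. But the linear part vanishes on commutators, and $[L_1, L_{m-1}] = (m-2)L_m$. So $m \le 2$, which proves the claim.

Now let $v(E)=0$, that is, $u_2=2u_1$. The claim for $E^2$ and $k = -u_1$ gives $F(x,y)^2 = r(xy)^{-u_1}$. Take $x(t) = t+t^3$ and $y = \tau_b$. Then $r(xy)$ is the derivative of $t+t^3+b$ at its nilpotent root, so $r(xy) = 1 + 3b^2 + \ldots$. An odd power of this series is not a square in $\Z[[b]]$. Hence $u_1$ is even. The claim for $E$ and $k=-u_1/2$ shows that $E$ is trivial. So $v$ is injective, and it is surjective by~\eqref{charges}.

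A character of $\Au$ is trivial on $\Au^<$ and $\Au^>$ by Lemma~\ref{cone}. So it is $r^k$. The coboundary of $r^k$ has $u_1 = 2k$, and therefore $k=0$.
\end{proof}

\subsection{Second Chern class}

Let $G = \GL_n$, let $T$ be the diagonal torus with the standard characters $\chi_i$, and let $e_i$ be the dual basis of $Y = \Z^n$. Put $\sigma_1 = \sum_i y_i$ and $\sigma_2 = \sum_{i<j} y_iy_j$. The group $Q(\GL_n,\Z)$ has the basis
$$
\sigma_1, \qquad \binom{\sigma_1}{2} = \sum_i \binom{y_i}{2} + \sigma_2, \qquad \sigma_2 ,
$$
where $\sigma_2$ is omitted for $n=1$. We have $\pi_1(\GL_n) = \Z$ and $\CE_\Z(\underline\Z) = \Pic \Z = 0$. So~\eqref{product}, Theorem~\ref{classif} and Proposition~\ref{aut} give an isomorphism
\begin{equation} \label{coord}
(v,q) : \CE_\Z(\G_n) \stackrel{\sim}{\lrto} \Z \oplus Q(\GL_n,\Z) .
\end{equation}

\begin{prop} \label{chern}
There is a unique class $C_2 \in \CE_\Z(\G_n)$ whose restriction to $\G_T$ is $\prod_{i<j} \langle \chi_i, \chi_j \rangle$. Its image under~\eqref{coord} is $(0,\sigma_2)$.
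\end{prop}
\begin{proof}
By Proposition~\ref{examples} such a class must have the image $(0,\sigma_2)$. Let $C_2$ be the class with this image. By Theorem~\ref{torus} its restriction to $\G_T$ differs from the given product by a central extension of $\underline Y$. By Proposition~\ref{necessary}, in $C_2$ we have $[t^{e_i}, t^{e_j}] = [t^{e_i}, t^{e_j-e_i}] = -1$ for $i \ne j$. The same holds in the product, since $\CC(t,t)=-1$. So the extension of $\underline Y$ is commutative, and it splits because $\Pic\Z=0$.
\end{proof}

\begin{nt} \em
The class $C_2$ has the expected relation with $K_2$. For $n \ge 3$ the lifts $\tx_\alpha$ satisfy the Steinberg relations, since two roots that are not opposite lie in a common positive system. So they define a homomorphism ${\rm St}_n(A((t))) \to C_2(A)$. By~\eqref{comm} and Proposition~\ref{necessary} it sends the Steinberg symbol $\{f,g\}$ to $[f^{e_1-e_2}, g^{e_1-e_3}] = \CC(f,g)^{-1}$.
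\end{nt}

\subsection{Class of the determinant central extension}

We can now prove the local analog of isomorphism~\eqref{global}.

\begin{Th} \label{main}
Let $n \ge 1$.
\begin{enumerate}
\item There is an isomorphism of central extensions of $\G_n$ over $\Z$
\begin{equation} \label{RR}
D_n^{12} \simeq \langle \Lambda, \Lambda \rangle^6 \cdot \langle \Lambda, \Omega \rangle^{-6} \cdot \langle \Omega, \Omega \rangle^n \cdot C_2^{-12} .
\end{equation}
It is unique up to the character $(h,\vp) \mapsto (-1)^{\nu(\det h)}$. In particular, equality~\eqref{osipov} holds in $H^2(\G_{1,R}, \GG_{m,R})$ for every ring $R$.
\item The group $\CE_\Z(\G_n)$ is free with the basis $D_0$, ${\det}^*D_1$, $\langle \Lambda, \Omega \rangle$, $C_2$, where $C_2$ is omitted for $n=1$. In particular, $H^2(\G_1, \GG_m) \simeq \Z^3$.
\item The quotient of $\CE_\Z(\G_n)$ by the subgroup generated by $\langle \Lambda, \Lambda \rangle$, $\langle \Lambda, \Omega \rangle$, $\langle \Omega, \Omega \rangle$ and $C_2$ is $\Z/12 \oplus \Z/2$. The image of $D_n$ in it has order $12/\gcd(n,6)$.
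\end{enumerate}
\end{Th}
\begin{proof}
The restriction of $D_n$ to $\Au$ is $D_0^n$. By~\eqref{charges} and Propositions~\ref{examples} and~\ref{chern}, the images under~\eqref{coord} are as follows:
$$
\begin{array}{c|c|c|c|c|c|c|c}
 & D_n & D_0 & {\det}^*D_1 & \langle \Lambda, \Lambda \rangle & \langle \Lambda, \Omega \rangle & \langle \Omega, \Omega \rangle & C_2 \\[2pt] \hline
\rule{0pt}{13pt} v & n & 1 & 1 & 0 & 0 & 12 & 0 \\[3pt]
q & \binom{\sigma_1}{2} - \sigma_2 & 0 & \binom{\sigma_1}{2} & \sigma_1^2 & \sigma_1 & 0 & \sigma_2
\end{array}
$$
Both sides of~\eqref{RR} have the image $(12n, \, 6\sigma_1^2 - 6\sigma_1 - 12\sigma_2)$, so they are isomorphic. Two isomorphisms differ by a character of $\G_n$. It is trivial on $\Au$ by Proposition~\ref{aut}, and on $(L\GL_n)^0$ by Lemmas~\ref{invar} and~\ref{char}. So it comes from a homomorphism $\Z \to \{\pm 1\}$.

The table gives the basis in item~2. For $n=1$ the class $C_2$ is trivial, and the other extensions in the table have sections as functors (for $D_1$ see~\cite[\S~5.4]{O2}). This gives the statements on $H^2$, the one in item~1 by base change.

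The quotient in item~3 is given by $v$ modulo $12$ and by the coefficient of $\binom{\sigma_1}{2}$ modulo~$2$. The image of $D_n$ is $(n,1)$, and its order is $12/\gcd(n,6)$.
\end{proof}

\begin{nt} \em
A representation $V$ of any group scheme $G$ on a free $R$-module of rank $n$ gives a homomorphism $LG \rtimes \Au \to \G_n$ over $R$. The pullback of~\eqref{RR} is the Riemann-Roch isomorphism for $D_V$.
\end{nt}

\end{document}
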